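# Error-Free Sensitivity Analysis from Repeated Measurements in Matched Observational Studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conventional sensitivity analysis lets a hidden confounder align perfectly with the outcomes, including their noise. Existing relaxations limit this alignment through a second parameter that the analyst must supply. We show that no such parameter is needed when the outcome is measured on several randomly drawn occasions. We construct tests that are valid in finite samples under Rosenbaum's model, for any noise distribution and any size of matched set. For a broad class of alternatives, including additive noise of unknown law, two measurements give the largest design sensitivity attainable with error-free outcomes. Four do the same for the average effect. Neither count can be lowered. For arbitrary bounded noise, $I$ pairs and $K$ measurements, the shortfall from the error-free limit is, under a curvature condition, of order $1/\{K\min(K,\log I)\}$. This rate cannot be improved, and the conventional analysis can fall short by order $1/K$ at every sample size.

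## 1 Introduction

### 1.1 A motivating example

Consider a paired study of a symptom that is present or absent on any given day. Each person has a daily risk of either 0.2 or 0.6. Half of the treated people and a tenth of the controls have the higher risk, independently within pairs. If the risks were observed, a hidden covariate would have to change the odds of treatment by a factor of $\Gamma=9$ to explain the association.

The investigator instead records the symptom on days drawn at random. With one day per person, the symptom rates are 0.40 and 0.24, and $\Gamma=2.11$ explains the association. With two days, no conventional sensitivity analysis can reject beyond $\Gamma=4.11$, whatever the statistic or the sample size. The reason is that the conventional worst case lets the confounder depend on what happened on the sampled days. A confounder cannot know which days the investigator will draw.

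Let $T_1,T_2$ and $C_1,C_2$ be the measurements of the treated person and the control, and consider

$$f=(T_1-0.2)(C_1-0.6)\cdot(T_2-0.2)(C_2-0.6).$$

This score can be negative. Given the pair, however, its expectation is a square, whatever the true risks are. Hence, with no treatment effect and bias at most $\Gamma$, the mean of $f$ is at most $\Gamma$ times its mean with the two people exchanged. In the example the two means are 0.01152 and 0.00128, whose ratio is 9. Two measurements recover everything that the noise had cost. If the risks were 0.39 and 0.41, the conventional limit would fall to 1.07, and the corresponding product would still give 9.

### 1.2 Overview and contributions

The perfect alignment allowed by the analysis of Rosenbaum (1987) has long been regarded as pessimistic. Gastwirth et al. (1998) and Rosenbaum and Silber (2009) add a parameter for the association between confounder and outcome. Lin, Fogarty and Xu (2026) treat the confounder as random and restrict its conditional law through a parameter $g$. In Hammond's (1964) smoking study, moving from $g=0$ to $g=0.1$ raises their Bernoulli sensitivity value from 5.59 to 14.45. Such gains depend on a number that the analyst must assume. This paper asks how much alignment the data themselves can rule out.

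With one measurement of the outcome, the answer is none. With repeated measurements, we obtain the following results.

1. For any number of measurements, a single test is valid in finite samples and attains the largest design sensitivity of any valid test (Theorem 1).
2. If the noise comes from a linearly independent family, two measurements attain the error-free design sensitivity for Fisher's sharp null (Theorem 2). The analyst need not know the family, and validity does not depend on it.
3. Four measurements do the same for average effects and for every other closed convex hypothesis (Theorem 3). For families of order $s$, defined in Section 4, the two counts are $2s$ and $2s+2$. Both are sharp for every $s$ (Theorem 4).
4. For arbitrary bounded noise, we find the exact worst-case order of the remaining loss as a function of the numbers of pairs and measurements (Theorem 5).

Several lines of work are close to ours. Rosenbaum (2005) showed that reducing heterogeneity lowers sensitivity to bias in a way that enlarging the sample does not. Hansen et al. (2014) showed a related benefit from clustered assignment. Both use the conventional worst case. Knaeble et al. (2024) use concordance rates from twin studies to bound the variance of latent risks, and thereby bound an average effect.

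Recovering a latent distribution from replicates is a classical problem (Kotlarski, 1967; Hu and Schennach, 2008), but its solutions restrict every candidate explanation of the data. A sensitivity analysis must also exclude explanations with unrestricted noise. Vandermeulen and Scott (2019) proved that a finite mixture with linearly independent components is determined by four observations per group. Theorem 3 extends this to arbitrary mixing laws, by an argument modeled on flat extensions of moment sequences (Curto and Fialkow, 1996).

We also borrow the use of squares as test densities from Lasserre (2011), and its link with orthogonal polynomials from de Klerk and Laurent (2020). The lower bound in Theorem 5 uses moment matching, as in Tian et al. (2017) and Vinayak et al. (2019), who study estimation of a binomial mixing distribution.

Section 2 gives the model and Section 3 the tests. Section 4 determines how many measurements are needed, and Section 5 treats arbitrary noise. Section 6 gives explicit calculations. Proofs are in the supplementary material.

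## 2 Background: matched design and sensitivity analysis

### 2.1 Matched design, frames and sensitivity model

There are $I$ exactly matched sets. Each has $n\ge2$ units, one of which is treated. Outcomes lie in $[0,1]$. For the sharp null this loses nothing, since real outcomes can be mapped into $(0,1)$ by a continuous increasing function.

Each set has a *frame* of occasions on which the outcome could be measured, such as days, raters or members of a cluster. An occasion carries potential outcomes $(r_{Tj},r_{Cj})_{j\le n}$. Let $Q_i$ be their law on $[0,1]^{2n}$ when an occasion is drawn at random from the frame of set $i$. This law is arbitrary, and may be a point mass. Drawing occasions separately for each unit corresponds to a product frame.

Given the frames, the hidden confounders $G_{ij}\in[1,\Gamma]$ and the matched design, sets are assigned independently. Unit $j$ of set $i$ is treated with probability

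$$\varrho_{ij}=G_{ij}\Big/\sum_{\ell=1}^n G_{i\ell}.$$

This is Rosenbaum's model. The confounders may depend on the frames in any way. We call $\xi_i=(Q_i,\varrho_i)$ the *type* of set $i$. With the weak topology on $Q$, the types allowed at $\Gamma$ form a compact metrizable space $\Xi_\Gamma$.

**Assumption 1.** For each set, $K$ occasions are drawn from its frame with replacement. The draws are independent across sets and independent of the confounders and treatment assignments.

An investigator who draws the occasions makes Assumption 1 true by design. Otherwise it says that the measurements are i.i.d. given a latent state, and that treatment depends on them only through that state. The state may include any error shared by the measurements.

Fisher's sharp null $H_F$ says that $r_T=r_C$ almost surely under every $Q_i$. The weak null $H_N$ says that $I^{-1}\sum_i\tau(Q_i)\le\tau_0$, where $\tau(Q)=n^{-1}\sum_j\mathbb E_Q(r_{Tj}-r_{Cj})$.

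More generally, a *hypothesis* is a nonempty closed convex set $\mathcal H$ of probability laws on $\Xi_\Gamma$. It holds when the types are independent and the average of their laws lies in $\mathcal H$. This covers $H_F$, $H_N$, and further closed restrictions on $\varrho$, such as those induced by the classes of Lin et al. (2026). A test is *valid* if it rejects with probability at most $\alpha$ whenever the hypothesis holds.

Fixed types are the finite-population case. Since one may condition on the types, valid tests of $H_F$ and $H_N$ also permit confounders that are dependent across sets.

### 2.2 Latent laws and the conventional analysis

List the units of each set with the treated unit first and the controls in a uniformly random order. Let $X_{ik}\in\mathcal X=[0,1]^n$ be their observed outcomes on the $k$th drawn occasion. Given the type and the listing, $X_{i1},\dots,X_{iK}$ are i.i.d. Their common law $\Theta_i$ is the *error-free outcome*: it is what unlimited measurement would reveal.

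Let $\mathcal S$ be the compact space of probability laws on $\mathcal X$. A set of type $\xi$ has a random $\Theta\in\mathcal S$, whose distribution we denote by $\lambda_\xi$. If the type has law $\eta$, then $\Theta$ has the *latent law* $\Lambda\eta=\int\lambda_\xi\,d\eta(\xi)$. Under a latent law $\lambda$, the data $\mathbf X=(X_1,\dots,X_K)$ from one set have law

$$M_K(\lambda)=\int\Theta^{\otimes K}\,d\lambda(\Theta).$$

The maps $\Lambda$ and $M_K$ are affine and weakly continuous.

Let $\sigma$ exchange the first two listed units. It acts on all $K$ measurements at once, and on laws by pushforward. Call a latent law *null at $\Gamma$* if it arises under $H_F$ with bias at most $\Gamma$.

**Lemma 1.** A latent law $\lambda$ is null at $\Gamma$ if and only if it is invariant under permutations of the controls and $\lambda\le\Gamma\,\sigma\lambda$.

Power is evaluated in the favorable situation of Rosenbaum (2004), where the types are i.i.d., treatment has an effect, and there is no hidden bias. The *design sensitivity* of a test is the supremum of the values of $\Gamma$ at which its power tends to one. For the latent law $\lambda$ of a favorable situation, define, with $\inf\emptyset=\infty$,

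$$\begin{aligned}
\Gamma_\infty&=\inf\{\Gamma\ge1:\lambda\le\Gamma\sigma\lambda\},\\
\Gamma_K&=\inf\{\Gamma\ge1:M_K(\lambda)=M_K(\lambda')\text{ for some }\lambda'\text{ null at }\Gamma\},\\
\Gamma_K^{\mathrm c}&=\inf\{\Gamma\ge1:M_K(\lambda)\le\Gamma\sigma M_K(\lambda)\}.
\end{aligned}$$

By Lemma 1, no valid test has power above $\alpha$ beyond $\Gamma_\infty$, even if it observes the $\Theta_i$.

Call a test *conventional* if it remains valid when the confounders may also depend on the drawn occasions. Any test that is valid conditionally on the sampled potential outcomes, for every fixed $G$, is conventional. The proof of Lemma 1, with $\mathbf X$ in place of $\Theta$, shows that no conventional test has power above $\alpha$ beyond $\Gamma_K^{\mathrm c}$. Likelihood ratios of this kind also govern the design sensitivity of signed rank tests (Rosenbaum, 2010; Howard and Pimentel, 2021).

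We have

$$\Gamma_K^{\mathrm c}\le\Gamma_K\le\Gamma_\infty,\qquad \Gamma_1^{\mathrm c}=\Gamma_1.$$

The first inequality follows by integrating $\lambda'\le\Gamma\sigma\lambda'$, and the second by taking $\lambda'=\lambda$. For the equality, take $\lambda'$ to be the law of the point mass at $X_1$. Thus, with one measurement, any gain over the best conventional analysis must come from an added assumption.

## 3 Valid and optimal tests

### 3.1 Scores that are nonnegative in expectation

For a bounded measurable $f$ on $\mathcal X^K$, write $\bar f(\Theta)=\int f\,d\Theta^{\otimes K}$.

**Proposition 1.** Suppose that $\bar f(\Theta)\ge0$ for every $\Theta\in\mathcal S$, and let $S_i=f(\mathbf X_i)-\Gamma f(\sigma\mathbf X_i)$. Under $H_F$ with bias at most $\Gamma$, $\mathbb E S_i\le0$ for every $i$. If $c>0$ satisfies $c|S_i|\le1/2$, then rejecting when $\prod_i(1+cS_i)\ge1/\alpha$ is valid for every $I$. In a favorable situation with $\int\bar f\,d\lambda>\Gamma\int\bar f\,d\sigma\lambda$, the power tends to one for all sufficiently small $c$.

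The conventional model justifies this bound for $f\ge0$. Proposition 1 also admits the *product scores*

$$f(\mathbf X)=h(X_1,\dots,X_s)\,h(X_{s+1},\dots,X_{2s}),\qquad \bar f(\Theta)=\Big(\int h\,d\Theta^{\otimes s}\Big)^2. \tag{1}$$

If $h$ ranges over the span of finitely many features, then $\int\bar f\,d\lambda/\int\bar f\,d\sigma\lambda$ is a ratio of quadratic forms in the coefficients. The best $h$ therefore solves a generalized eigenvalue problem, and it may be estimated from a separate planning sample.

### 3.2 A test that is optimal against every alternative

The next result reduces optimality to a question about distributions. Its proof combines a standard separation argument with betting statistics (see Waudby-Smith and Ramdas, 2024).

**Theorem 1.** Fix $K$, $\Gamma$ and a hypothesis $\mathcal H$. There is a test, valid for every $I$, with the following property. Let the types be i.i.d. with any latent law $\lambda$.

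(i) If $M_K(\lambda)\ne M_K(\Lambda\eta)$ for every $\eta\in\mathcal H$, its power tends to one.

(ii) Otherwise, no valid test has power above $\alpha$.

In particular, for $H_F$ its design sensitivity is $\Gamma_K$, and no valid test does better.

## 4 How many measurements are needed

### 4.1 Measurement families of finite order

A measurable family $\{P_t:t\in\mathcal T\}$ of outcome laws has *order $s$* if the only finite signed measure $\nu$ with $\int P_t^{\otimes s}\,d\nu(t)=0$ is $\nu=0$. Order one is linear independence.

A latent law has order $s$ if $\Theta=P_{t_1}\otimes\dots\otimes P_{t_n}$ for such a family. The joint law of $(t_1,\dots,t_n)$ is arbitrary, so block effects and heterogeneous treatment effects are allowed.

**Example 1.** The following claims are verified in Section B.1.

(a) The laws of $t+\varepsilon$ have order one if the characteristic function of $\varepsilon$ does not vanish on any interval. This includes Gaussian, Laplace, Student and all bounded noise.

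(b) The Poisson laws have order one.

(c) The Gaussian laws with unit-specific means and unit-specific variances have order two.

(d) Any $s+1$ distinct laws have order $s$.

Order is a condition on the alternative only. The tests do not use the family, and the null hypothesis places no restriction on the noise.

### 4.2 Fisher's sharp null

**Theorem 2.** If $\lambda$ has order $s$, then $\Gamma_{2s}=\Gamma_\infty$. Moreover, for each $\Gamma<\Gamma_\infty$, some product score (1) with continuous $h$ satisfies $\int\bar f\,d\lambda>\Gamma\int\bar f\,d\sigma\lambda$.

With Theorem 1, this shows that one test based on two measurements attains the error-free design sensitivity under every noise law in Example 1(a), however large its variance. The result does not come from identifying $\lambda$. The proof of Theorem 4 shows that even three measurements need not do that.

### 4.3 Average effects and other hypotheses

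**Theorem 3.** Let $\lambda$ have order $s$, and let $\lambda'$ be any probability law on $\mathcal S$. If $M_{2s+2}(\lambda')=M_{2s+2}(\lambda)$, then $\lambda'=\lambda$.

Combining Theorems 1 and 3 gives the following.

**Corollary 1.** Let $\lambda$ have order $s$ and let $K\ge2s+2$. For every hypothesis $\mathcal H$, either the test of Theorem 1 has power tending to one, or no valid test has power above $\alpha$, even if it observes $\Theta_1,\dots,\Theta_I$.

For $s=1$, four measurements therefore exclude, in large samples, exactly those values of the average effect that error-free outcomes would exclude. This holds at every $\Gamma$.

### 4.4 Sharpness of the two counts

**Theorem 4.** Let $n=2$ and $s\ge1$.

(a) There is a favorable situation of order $s$ with $\Gamma_{2s}=\infty$ and $\Gamma_{2s-1}<\infty$.

(b) There is a favorable situation of order $s$ in which $H_N$, with $\tau_0=0$, is rejected with probability tending to one at every $\Gamma$ when $K=2s+2$. When $K=2s+1$, there is a finite $\Gamma$ at which no valid test has power above $\alpha$.

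## 5 How repetition improves robustness under arbitrary noise

Some latent laws have no finite order. An example is a binary outcome with continuously varying risk. We now drop all conditions on the form of the noise and let $K$ grow with $I$.

Take $n=2$. Let $D_k\in[-1,1]$ be the treated-minus-control difference on occasion $k$, and let $\theta=\mathbb E(D_k\mid\Theta)$ be the error-free mean difference.

**Assumption 2.** In the favorable situation, $\theta$ has a density $p$ on $[-1,1]$ with $c_0\le p\le C_0$. The ratio $R(t)=p(t)/p(-t)$ attains its maximum $\Gamma^*$ at a point $t^*\in(-1,1)$, and

$$c_1(t-t^*)^2\le\Gamma^*-R(t)\le C_1(t-t^*)^2\qquad(-1\le t\le1).$$

Here $c_0,C_0,c_1,C_1$ are positive constants.

The value $\Gamma^*$ is the best design sensitivity for an analyst who observes the $\theta_i$. For $I\ge3$, put

$$\Delta=\frac1{K\min(K,\log I)}.$$

**Theorem 5.** Under Assumption 2, there are constants $c,C>0$, depending only on $p$, such that the following hold.

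(a) There is a test of $H_F$, valid for every $I\ge3$ and depending on neither $p$ nor the noise, whose power tends to one whenever $K\le I^{1/5}$ and $1\le\Gamma\le\Gamma^*-C\Delta$.

Suppose further that each $X_k$ is either $(1,0)$ or $(0,1)$.

(b) For $\Gamma\ge\Gamma^*-c\Delta$, every valid test has power at most $\alpha+2/I$.

(c) For $\Gamma\ge\Gamma^*-c/K$, every conventional test has power at most $\alpha$, for every $I$.

In the setting of (b) and (c), the conventional analysis thus needs at least a constant multiple of $K\min(K,\log I)$ measurements to match what the test in (a) achieves with $K$.

## 6 Illustrations

### 6.1 Binary outcomes with continuous risk

Let each unit's risk under control be uniform on $[0,1]$, and let treatment replace the risk by its square root. Units are independent, and occasions are drawn separately for each unit. Here $\Gamma_\infty=\infty$.

**Proposition 2.** For even $K$, let $x_K$ be the largest zero of the Legendre polynomial of degree $K/2+1$. Then

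$$\Gamma_K^{\mathrm c}=K+1,\qquad \Gamma_K=\frac{1+x_K}{1-x_K}.$$

Since $1-x_K$ is of order $K^{-2}$ (Szegő, 1975), the optimal design sensitivity grows quadratically in $K$, while the conventional one grows linearly.

| $K$ | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|
| Best conventional test | 3 | 5 | 7 | 9 | 11 |
| Best valid test | 3.73 | 7.87 | 13.40 | 20.32 | 28.62 |

### 6.2 A simple score for the average effect

Let $n=2$, $\tau_0=0$ and $\kappa=(\Gamma-1)/(\Gamma+1)$. Fogarty (2020) bases his analysis of $H_N$ on the score $\theta-\kappa|\theta|$. For $\varrho\in[1/(1+\Gamma),\Gamma/(1+\Gamma)]$, checking each sign of $\theta$ gives

$$\varrho(\theta-\kappa|\theta|)\le 2\Gamma\theta/(1+\Gamma)^2.$$

The two possible values of $\theta$ in a pair sum to $2\tau(Q)$, so under $H_N$ the expectations of this score have a nonpositive sum. For any fixed $b>0$, the observable score

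$$\frac{D_1+D_2}2-\frac\kappa2\Big(b+\frac{D_1D_2}b\Big)$$

has conditional mean $\theta-\kappa(b+\theta^2/b)/2\le\theta-\kappa|\theta|$. By the bound (2) in Section A.3, it gives a valid test of $H_N$.

With $b=(\mathbb E\theta^2)^{1/2}$, its mean is positive whenever $\kappa<\mathbb E\theta/(\mathbb E\theta^2)^{1/2}$, a threshold that does not involve the noise. Applying Fogarty's score to $\bar D=(D_1+D_2)/2$ instead requires $\kappa<\mathbb E\theta/\mathbb E|\bar D|$.

## 7 Discussion

Stochastic sensitivity analysis rests on the idea that a confounder cannot predict outcomes perfectly. Repeated measurement turns part of that idea into a feature of the design. The confounder may know everything about a unit's frame, but not the investigator's draws, and the results above determine what this restriction is worth. They suggest measuring outcomes at least twice, on randomly chosen occasions, and keeping the measurements separate in the analysis. Averaging them first discards the products on which the gain depends.

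The results have limits. They do not help with an outcome observed only once, such as death in Hammond's study, where a parameter like $g$ remains necessary. Fixed occasions with systematic order effects need not satisfy Assumption 1.

The gains can also require large samples. In Section 1.1 at $\Gamma=5$, the score $S_i$ has mean 0.00512 and standard deviation 0.274. A normal approximation then calls for about 18,000 pairs to reach 80% power at level 0.05, although no number of pairs would suffice for a conventional test. We have not determined the rates of convergence in Theorems 2 and 3, which involve deconvolution and may be slow for smooth noise. These rates, and the best division of a budget between sets and measurements, remain open.

# Supplementary Material

Section A proves the validity and optimality results. Section B proves the results on the number of measurements. Sections C and D prove Theorem 5 and Proposition 2.

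## A Proofs of results in Sections 2 and 3

### A.1 Proof of Lemma 1

Fix a type satisfying $H_F$, and let $\Theta_0$ be the law of $r_C$. A listing $\pi$ of the units has probability $\varrho_{\pi(1)}/(n-1)!$ and produces the rearranged law $\pi\Theta_0$. Permuting the controls leaves this probability unchanged. Exchanging the first two units changes it by a factor of at most $\Gamma$. So $\lambda_\xi$ has the two stated properties, and mixtures inherit them.

Conversely, let $\lambda$ have the two properties. Let $\bar\lambda$ be its average over all $n!$ permutations, and put $w=d\lambda/d\bar\lambda$. On a permutation-invariant set of full $\bar\lambda$-measure, $w$ is invariant under permutations of the controls, and

$$w(\Theta)\le\Gamma w(\sigma\Theta),\qquad \sum_\pi w(\pi\Theta)=n!.$$

Draw $\Theta_0\sim\bar\lambda$, and let $r_T=r_C$ have law $\Theta_0$. Put $\varrho_j=w(\pi\Theta_0)/n$ for any listing $\pi$ with unit $j$ first. These probabilities sum to one. Comparing listings that begin with $(j,\ell)$ and $(\ell,j)$ gives $\varrho_j\le\Gamma\varrho_\ell$. The listing $\pi$ has probability $w(\pi\Theta_0)/n!$. Since $\bar\lambda$ is invariant, the resulting latent law is $w\bar\lambda=\lambda$. ∎

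### A.2 Proof of Proposition 1

Let $\lambda_i$ be the latent law of set $i$. By Lemma 1 and $\bar f\ge0$,

$$\mathbb ES_i=\int\bar f\,d\lambda_i-\Gamma\int\bar f\,d\sigma\lambda_i\le0.$$

By independence, the product has expectation at most one, and Markov's inequality gives validity. If $\mathbb ES_i>0$, then $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ gives $\mathbb E\log(1+cS_i)>0$ for small $c$. The product then tends to infinity by the strong law of large numbers. ∎

### A.3 Proof of Theorem 1

The set $\mathcal M=\{M_K(\Lambda\eta):\eta\in\mathcal H\}$ is convex and weakly compact. Let $\mathcal F$ consist of the continuous functions $S$ on $\mathcal X^K$ with $|S|\le1/2$ and $\int S\,dM\le0$ for all $M\in\mathcal M$. Choose a uniformly dense sequence $S^{(1)},S^{(2)},\dots$ in $\mathcal F$. Reject when

$$\mathcal E=\sum_{m\ge1}2^{-m}\prod_{i=1}^I\{1+S^{(m)}(\mathbf X_i)\}\ge1/\alpha.$$

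For any $S$ with $|S|\le1/2$, independence and the arithmetic–geometric mean inequality give

$$\mathbb E\prod_i\{1+S(\mathbf X_i)\}\le\Big\{1+\frac1I\sum_i\mathbb ES(\mathbf X_i)\Big\}^I. \tag{2}$$

Under $\mathcal H$, the average law of the $\mathbf X_i$ lies in $\mathcal M$. Hence $\mathbb E\mathcal E\le1$, and the test is valid.

Suppose $M_K(\lambda)\notin\mathcal M$. By the Hahn–Banach theorem, some continuous function has a larger mean under $M_K(\lambda)$ than its supremum over $\mathcal M$. Subtract that supremum and multiply by a small constant. As in Section A.2, this gives $S\in\mathcal F$ with $\int\log(1+S)\,dM_K(\lambda)>0$. By density, the same holds for some $S^{(m)}$. Then $\mathcal E\to\infty$ almost surely, which proves (i).

If $M_K(\lambda)=M_K(\Lambda\eta)$ with $\eta\in\mathcal H$, then i.i.d. types drawn from $\eta$ satisfy the hypothesis and produce the same law for the data. This proves (ii). ∎

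## B Proofs of results in Section 4

### B.1 Verification of Example 1

(a) If $\int P_t\,d\nu=0$, the Fourier transform of $\nu$ vanishes wherever the characteristic function of $\varepsilon$ does not. That set is dense, so $\nu=0$ by continuity. The Gaussian, Laplace and Student characteristic functions are positive, and that of a bounded variable is analytic.

(b) We have $\int t^ke^{-t}\,d\nu=0$ for all $k\ge0$. The Laplace transform of $\nu$ is analytic on the open right half-plane, and all its derivatives vanish at 1. So $\nu=0$.

(c) For two draws from $N(\mu,v)$, the characteristic function of their sum and difference is $\exp\{2\mathrm ia\mu-v(a^2+b^2)\}$. Suppose that its integral against $\nu$ vanishes for all $a,b$. For fixed $a$, uniqueness of Laplace transforms shows that the $v$-marginal of $e^{2\mathrm ia\mu}\nu(d\mu,dv)$ is zero. Uniqueness of Fourier transforms then gives $\nu=0$.

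(d) Fix one law $P$ in the family. For each of the other $s$ laws, choose a bounded function with mean zero under that law and nonzero mean under $P$. Integrating the tensor product of these functions shows that $\nu$ gives $P$ mass zero. ∎

### B.2 A density lemma

Let $\mathcal V_s$ be the linear space of functions $\Theta\mapsto\int h\,d\Theta^{\otimes s}$ with $h$ continuous on $\mathcal X^s$. It contains the constants. Also $\mathcal V_s\subset\mathcal V_{s+1}$, and the product of elements of $\mathcal V_s$ and $\mathcal V_{s'}$ lies in $\mathcal V_{s+s'}$. For $a\in\mathcal V_K$, the integral $\int a\,d\lambda$ is determined by $M_K(\lambda)$.

**Lemma 2.** If $\lambda$ has order $s$, then $\mathcal V_s$ is dense in $L^2(\lambda)$ and in $L^2(\lambda+\sigma\lambda)$.

*Proof.* Either measure is the image of a finite measure $\mu$ on $\mathcal T^n$ under $\mathbf t\mapsto\Theta_{\mathbf t}=\bigotimes_jP_{t_j}$. Let $u$ be orthogonal to $\mathcal V_s$, and define the finite signed measure $\nu(d\mathbf t)=u(\Theta_{\mathbf t})\,\mu(d\mathbf t)$. Taking $h$ to be a product across units gives

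$$\int\prod_{j=1}^n\Big(\int h_j\,dP_{t_j}^{\otimes s}\Big)\,d\nu(\mathbf t)=0$$

for all continuous $h_1,\dots,h_n$ on $[0,1]^s$.

Fix $h_2,\dots,h_n$. Weight $\nu$ by the last $n-1$ factors, and let $\nu_1$ be the first marginal of the result. Then $\int P_t^{\otimes s}\,d\nu_1=0$, so $\nu_1=0$. The first factor may therefore be replaced by the indicator of any measurable subset of $\mathcal T$. Repeating this for each coordinate shows that $\nu$ vanishes on rectangles. Hence $\nu=0$ and $u=0$. ∎

### B.3 Proof of Theorem 2

Let $1\le\Gamma<\Gamma_\infty$. There is a Borel set $A$ with $\lambda(A)>\Gamma\,\sigma\lambda(A)$. By Lemma 2, its indicator can be approximated in $L^2(\lambda+\sigma\lambda)$ by elements of $\mathcal V_s$. So some $a\in\mathcal V_s$ satisfies

$$\int a^2\,d\lambda>\Gamma\int a^2\,d\sigma\lambda.$$

The function $a^2$ is $\bar f$ for a product score (1), and both integrals are determined by $M_{2s}(\lambda)$. By Lemma 1, every law $\lambda'$ that is null at $\Gamma$ violates this strict inequality. Hence $M_{2s}(\lambda')\ne M_{2s}(\lambda)$ for all such $\lambda'$, and $\Gamma_{2s}\ge\Gamma$. Since $\Gamma_{2s}\le\Gamma_\infty$, the result follows. ∎

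### B.4 Proof of Theorem 3

The square of an element of $\mathcal V_{s+1}$ lies in $\mathcal V_{2s+2}$. Therefore

$$\|a\|_{L^2(\lambda)}=\|a\|_{L^2(\lambda')}\qquad(a\in\mathcal V_{s+1}). \tag{3}$$

By (3) and Lemma 2, the identity map on $\mathcal V_s$ extends to a linear isometry $V:L^2(\lambda)\to L^2(\lambda')$, with $V1=1$.

Take $g\in\mathcal V_1$ and $a\in\mathcal V_s$. Choose $b_m\in\mathcal V_s$ with $b_m\to ga$ in $L^2(\lambda)$. Since $ga-b_m\in\mathcal V_{s+1}$, (3) shows that $b_m\to ga$ in $L^2(\lambda')$ as well. But $b_m=Vb_m\to V(ga)$ in $L^2(\lambda')$. Thus $V(ga)=g\,Va$. As $g$ is bounded and $\mathcal V_s$ is dense,

$$V(gu)=g\,Vu\qquad\text{for every }u\in L^2(\lambda).$$

By induction, $V(g_1\cdots g_m)=g_1\cdots g_m$ for all $g_1,\dots,g_m\in\mathcal V_1$. Isometries preserve inner products, so taking the inner product with 1 gives

$$\int g_1\cdots g_m\,d\lambda=\int g_1\cdots g_m\,d\lambda'.$$

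These products span an algebra of continuous functions that contains the constants and separates the points of the compact space $\mathcal S$. The Stone–Weierstrass theorem gives $\lambda=\lambda'$. ∎

### B.5 Proof of Theorem 4

We use the truncated moment theorem (Karlin and Studden, 1966). It states that a linear functional on the polynomials of degree at most $K$ is integration against a finite nonnegative measure on $[0,1]$, provided it is nonnegative on every such polynomial that is nonnegative on $[0,1]$.

**Lemma 3.** Let $F_0,F_1$ be probability laws on $[0,1]$, each with at least $m$ atoms in $(0,1)$, and let $K\le2m-1$. There are $c>1$ and probability laws $F_0',F_1'$ such that $F_j'$ and $F_j$ have the same first $K$ moments, and $c^{-1}F_0'\le F_1'\le cF_0'$.

*Proof.* Let $\phi\ne0$ be a polynomial of degree at most $K$ that is nonnegative on $[0,1]$. Its interior zeros have multiplicity at least two, so there are fewer than $m$ of them. Thus $\int\phi\,dF_j>0$ for $j=0,1$. By compactness of the set of such $\phi$ with unit norm, the ratio of the two integrals lies in $[1/c,c]$ for some $c>1$.

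The moment theorem now gives nonnegative measures $\nu_+$ and $\nu_-$ whose moments of degrees $0,\dots,K$ agree with those of $cF_0-F_1$ and $cF_1-F_0$. Take

$$F_0'=\frac{c\nu_++\nu_-}{c^2-1},\qquad F_1'=\frac{\nu_++c\nu_-}{c^2-1}.\qquad∎$$

*Proof of (a).* Choose $0<p_0<\dots<p_s<1$. Units are independent with Bernoulli outcomes. The risk under control is uniform on $\{p_0,\dots,p_{s-1}\}$, and treatment raises $p_j$ to $p_{j+1}$. Let $F_0$ and $F_1$ be the laws of the two risks, so that $\lambda=F_1\otimes F_0$ in terms of risks. This law has order $s$ by Example 1(d).

The event that the first unit has risk $p_s$ has positive probability under $\lambda$ and zero probability under $\sigma\lambda$. So $\Gamma_{2s}=\Gamma_\infty=\infty$.

Now apply Lemma 3 with $m=s$ and $K=2s-1$. The law of $K$ Bernoulli measurements depends only on the first $K$ moments of the risk. Hence $\lambda'=F_1'\otimes F_0'$ has $M_K(\lambda')=M_K(\lambda)$. Also $\lambda'\le c^2\sigma\lambda'$, so $\Gamma_{2s-1}\le c^2$.

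*Proof of (b).* Let every control outcome equal $1/2$. Let treated outcomes be Bernoulli with a risk drawn from $F_1$, the uniform law on $s+1$ points of $(1/2,1)$. The Bernoulli laws have order $s$, and the point mass at $1/2$ is singular with respect to them. So $\lambda$ has order $s$.

Suppose $\Lambda\eta=\lambda$ for a law $\eta$ on $\Xi_\Gamma$. Both assignments in a pair have positive probability. So, for $\eta$-almost every type, both possible values of the mean treated-minus-control difference are positive. Their sum is $2\tau(Q)$, and hence $\int\tau\,d\eta>0$. By Theorems 1 and 3, $2s+2$ measurements reject $H_N$ at every $\Gamma$ with probability tending to one.

For $K=2s+1$, let a check denote reflection under $p\mapsto1-p$. Apply Lemma 3 to $F_1$ and $F_0=\check F_1$, with $m=s+1$. Then $F=(F_1'+\check F_0')/2$ has the same first $K$ moments as $F_1$, and $F\le c\check F$. Put $\bar F=(F+\check F)/2$ and $w=dF/d\bar F$. Almost everywhere, $w(p)+w(1-p)=2$ and $w(p)\le c\,w(1-p)$.

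Draw $p\sim\bar F$. Give the two units Bernoulli outcomes under treatment with risks $p$ and $1-p$, and outcome $1/2$ under control. Treat them with probabilities $w(p)/2$ and $w(1-p)/2$. Every pair has $\tau(Q)=0$ and bias at most $c$. The treated unit's risk has law $F$, so the data have law $M_K(\lambda)$. No valid test has power above $\alpha$ at $\Gamma=c$. ∎

## C Proof of Theorem 5

Constants $c,C$ depend only on $p$ and may change between occurrences. We use Hoeffding's inequality: if $S_1,\dots,S_N$ are independent with $|S_i|\le A$, then $\sum_i(S_i-\mathbb ES_i)\ge u$ has probability at most $\exp\{-u^2/(2NA^2)\}$ for $u>0$.

### C.1 Part (a)

For $K<5$, the claim is vacuous once $C>16\Gamma^*$. Otherwise put

$$L=\lfloor K/5\rfloor,\qquad m=\min(L,\log I),\qquad b=\sqrt{Lm},\qquad B=b/8.$$

Then $b^{-2}\le100\Delta$. Fix $t\in[-1,1]$ and write $y=\theta-t$. We build a score whose conditional mean is nonnegative and is concentrated on $|y|$ of order $1/b$.

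*An oscillating factor.* On a block of $L$ differences, define

$$h_t=\frac1{2B}\int_{-B}^B\prod_{k=1}^L\Big\{1+\frac{\mathrm i\omega(D_k-t)}L\Big\}\,d\omega.$$

It is real, and $|h_t|\le\exp(2B^2/L)\le I^{1/32}$. For every $\Theta$, its conditional mean is

$$a(y)=\frac1{2B}\int_{-B}^B(1+\mathrm i\omega y/L)^L\,d\omega=\frac{L}{L+1}\cdot\frac{\operatorname{Im}(1+\mathrm iBy/L)^{L+1}}{By}.$$

These two expressions give

$$|a(y)|\le e^{B^2y^2/L}\min\{1,(B|y|)^{-1}\}\le e^{Ly^2/64}\min\{1,(B|y|)^{-1}\}.$$

If $|y|\le1/b$, the integrand differs from 1 by at most $e^{1/8}-1$, so $a(y)\ge1/2$.

*A localizing factor.* On another block of $L$ differences, let $Y_k\in\{-1,1\}$ be conditionally independent with means $D_k$. Put

$$W_t=\mathbb P\big(|\bar Y-t|\le3/\sqrt L\ \big|\ D_1,\dots,D_L\big).$$

Given $\Theta$, the $Y_k$ are i.i.d. signs with mean $\theta$. So the conditional mean of $W_t$ is a function $w_t(\theta)$ of $\theta$ alone.

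Chebyshev's inequality gives $w_t(\theta)\ge3/4$ for $|y|\le1/\sqrt L$. Hoeffding's inequality gives $w_t(\theta)\le2e^{-Ly^2/8}$ for $|y|\ge6/\sqrt L$. Since $w_t\le1$ and $e^{36/8}<100$, we have $w_t(\theta)\le100e^{-Ly^2/8}$ for all $y$.

*The score.* Let $f_t$ be the product of $W_t$ and four copies of $h_t$, computed on five disjoint blocks. Then $|f_t|\le I^{1/8}$, and $\bar f_t(\Theta)=\phi_t(\theta):=w_t(\theta)a(y)^4$. The bounds above give

$$0\le\phi_t(\theta)\le100\min\{1,(B|y|)^{-4}\},\qquad \phi_t(\theta)\ge3/64\ \text{ for }|y|\le1/b.$$

Integrating over $\theta\in[-1,1]$ yields

$$c/b\le\int\phi_t\,d\theta\le C/b,\qquad \int\phi_t\,y^2\,d\theta\le C/b^3. \tag{4}$$

*The test.* Put $S_{it}=f_t(\mathbf X_i)-\Gamma f_t(\sigma\mathbf X_i)$. Reject if, for some $t\in\{j/I:|j|\le I\}$,

$$\sum_iS_{it}\ge u:=(1+\Gamma)I^{1/8}\sqrt{2I\log\{(2I+1)/\alpha\}}.$$

Proposition 1, Hoeffding's inequality and a union bound show that this test is valid.

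In the favorable situation, take a grid point with $|t-t^*|\le1/I\le1/b$. For $\Gamma\le\Gamma^*$, Assumption 2 and (4) give

$$\mathbb ES_{it}=\int\phi_t(\theta)\,p(-\theta)\{R(\theta)-\Gamma\}\,d\theta\ \ge\ \frac{c(\Gamma^*-\Gamma)}b-\frac C{b^3}.$$

This is at least $b^{-3}$ once $\Gamma^*-\Gamma$ exceeds a sufficiently large multiple of $\Delta$.

Finally, $b^2\le I^{1/5}\log I$, so $Ib^{-3}\ge I^{7/10}(\log I)^{-3/2}$. In contrast, $u=O(I^{5/8}\sqrt{\log I})$, and the standard deviation of the sum is $O(I^{5/8})$. The power therefore tends to one. ∎

### C.2 Part (b)

Here $D_k\in\{-1,1\}$, the law $\Theta$ is determined by $\theta$, and $\sigma$ sends $\theta$ to $-\theta$. We perturb $p$ so that it becomes null, while hardly changing the law of the data.

First, $t^*\ne0$. Otherwise $\Gamma^*=1$, and Assumption 2 would contradict $R(t)R(-t)=1$. Put $v=1/(1-t^{*2})$. Choose $\ell_0>0$ with $[t^*-\ell_0,t^*+\ell_0]\subset(-1,1)\setminus\{0\}$ and $4ev\ell_0^2\le1$. Let $J$ be the smallest even integer that is at least $\min(K+1,3\log I)$, and set

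$$\ell=\ell_0\sqrt{J/(K+2)},\qquad \epsilon=\ell/(J+1).$$

Since $J\le K+2$ and $J\le5\min(K,\log I)$, we have $\ell\le\ell_0$ and $\epsilon^2\ge\ell_0^2\Delta/60$.

*The perturbation.* For $|x|\le1$, let $\psi(x)=\pm\operatorname{sign}\sin\{(J+1)\arccos x\}$, with the sign chosen so that $\psi(0)=1$. Put $\psi=0$ elsewhere. The zeros of the sine nearest to $x=0$ are at $\pm\sin\{\pi/(2J+2)\}$, so $\psi=1$ on $|x|\le1/(J+1)$. Moreover,

$$\int\psi(x)x^j\,dx=0\qquad(0\le j<J). \tag{5}$$

To see this, substitute $x=\cos\omega$. The function $\cos^j\omega\sin\omega$ is a sine polynomial of degree at most $J$, while the sine series of $\operatorname{sign}\sin\{(J+1)\omega\}$ has only frequencies at least $J+1$.

Let $\delta=\gamma_0\epsilon^2$, where $\gamma_0=\min\{1,c_0/2,c_0c_1/(4\Gamma^*)\}$, and define

$$\tilde p(t)=p(t)-\delta\,\psi\{(t-t^*)/\ell\}.$$

This is a positive density, by (5) and $\delta\le c_0/2$.

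*The perturbed law is null.* The interval $U=[t^*-\ell,t^*+\ell]$ is disjoint from $-U$. Write $\tilde R(t)=\tilde p(t)/\tilde p(-t)$. There are three cases.

- If $|t-t^*|\le\epsilon$, then $\tilde R(t)\le\Gamma^*-\delta/C_0$.
- If $|t-t^*|>\epsilon$ and $t\notin-U$, then $\tilde R(t)\le R(t)+\delta/c_0\le\Gamma^*-c_1\epsilon^2/2$.
- If $t\in-U$, then $|t-t^*|\ge|t^*|\ge\epsilon$, so $\tilde R(t)\le R(t)(1+2\delta/c_0)\le\Gamma^*-c_1\epsilon^2/2$.

Thus $\tilde R\le\Gamma^*-c\Delta$ everywhere. By Lemma 1, $\tilde p$ is null at that value of $\Gamma$.

*The data laws are close.* Take as reference measure the law of $K$ independent signs with mean $t^*$. The variables $\zeta_k=(D_k-t^*)/(1-t^{*2})$ have mean zero and variance $v$ under it. The likelihood ratio for mean $t^*+y$ is

$$\prod_{k=1}^K(1+y\zeta_k)=\sum_{j=0}^Ky^je_j(\zeta),$$

where $e_j$ is the $j$th elementary symmetric polynomial. The $e_j(\zeta)$ are orthogonal, with second moments $\binom Kjv^j$.

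By (5), the two mixture densities agree if $J>K$. Otherwise $J\ge3\log I$, and their squared $L^2$ distance is at most

$$\delta^2\sum_{j=J}^K(2\ell^{j+1})^2\binom Kjv^j\le4\sum_{j\ge J}\Big(\frac{eKv\ell^2}j\Big)^j\le4\sum_{j\ge J}4^{-j}\le9\cdot4^{-J}.$$

Their $L^1$ distance is then at most $3\cdot2^{-J}\le3I^{-2}$. The total variation distance between the laws of all $I$ pairs is at most $2/I$, which proves (b). ∎

### C.3 Part (c)

Fix a sequence $d\in\{-1,1\}^K$ with $k$ plus signs. The ratio of its probabilities under $M_K(\lambda)$ and $\sigma M_K(\lambda)$ is the posterior mean of $R(\theta)$ given $d$, under the prior density $p(-\theta)$. The posterior density is at most

$$\frac{C_0}{c_0}\cdot\frac{K+1}2\binom Kk\Big(\frac{1+\theta}2\Big)^k\Big(\frac{1-\theta}2\Big)^{K-k}.$$

For $|\theta-t^*|\le\ell_0$, the binomial probability is at most $C/\sqrt K$, so this bound is at most $C\sqrt K$. For a small constant $c$, the posterior probability of $|\theta-t^*|\le c/\sqrt K$ is therefore at most $1/2$.

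Assumption 2 now bounds the posterior mean of $R$ by $\Gamma^*-c/K$, uniformly in $d$. So $M_K(\lambda)\le(\Gamma^*-c/K)\,\sigma M_K(\lambda)$. The proof of Lemma 1, applied to $\mathbf X$, gives a conventional null explanation of the data at this value of $\Gamma$. ∎

## D Proof of Proposition 2

Write each risk as $(1+x)/2$. Among controls, $x$ has the uniform law $F_0$ on $[-1,1]$. Among treated units it has law $F_1=(1+x)F_0$.

For a unit with $k$ successes, the ratio of the treated to the control probability is $2(k+1)/(K+2)$. Dividing its largest value by its smallest gives $\Gamma_K^{\mathrm c}=K+1$.

Let $F_0'$ be the Gauss quadrature measure of $F_0$ with $K/2+1$ nodes. Its weights are positive, its nodes are the Legendre zeros, which are symmetric about zero, and it integrates polynomials of degree at most $K+1$ exactly (Szegő, 1975). Hence $F_0'$ and $F_1'=(1+x)F_0'$ have the same first $K$ moments as $F_0$ and $F_1$. The law $\lambda'=F_1'\otimes F_0'$ reproduces $M_K(\lambda)$, and

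$$\frac{d\lambda'}{d\sigma\lambda'}(x,x')=\frac{1+x}{1+x'}\le\frac{1+x_K}{1-x_K}.$$

This gives the upper bound on $\Gamma_K$.

For the lower bound, let $q$ be the polynomial of degree $K/2$ that equals one at $x_K$ and zero at the other nodes. A polynomial of that degree in a unit's risk has an unbiased estimator from $K/2$ of its measurements. Let $h$ be the product of such estimators of $q(x)$, for the first unit, and $q(-x')$, for the second.

The product score (1) has $\bar f\ge0$ for every $\Theta$. Under both $\lambda$ and $\sigma\lambda$, it has $\bar f=q(x)^2q(-x')^2$. Exactness of the quadrature gives

$$\frac{\int\bar f\,d\lambda}{\int\bar f\,d\sigma\lambda}=\frac{\int q(x)^2\,dF_1}{\int q(x)^2\,dF_0}\cdot\frac{\int q(-x)^2\,dF_0}{\int q(-x)^2\,dF_1}=\frac{1+x_K}{1-x_K}.$$

By Lemma 1, no law that is null at a smaller $\Gamma$ can reproduce $M_K(\lambda)$. ∎
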